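\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbf{E}}
\newcommand{\EE}{\vec{\mathbf{E}}}
\newcommand{\br}{\operatorname{br}}

\title{Biased random walk on unimodular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $\lambda>0$. Let $(T,o)$ be an ergodic unimodular random infinite tree with finite expected degree. We show that whenever the $\lambda$-biased random walk on $T$ is transient, it has a deterministic speed. The speed is positive if and only if $\lambda$ is less than the branching number of $T$ and $\E[\lambda^{-R}]<\infty$, where $R$ is the distance from the root to the union of the bi-infinite paths. We give an explicit stationary measure for the tree seen from the walker and an explicit formula for the speed. No independence is assumed. For $\lambda>1$, the speed is continuous under local weak convergence. If all degrees exceed $k\ge2$, then the speed decreases for $\lambda\le k/(1+\sqrt{1-1/k})$, and this range is the best possible.
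\end{abstract}

\section{Introduction}

Consider the $\lambda$-biased random walk $(X_n)$ on an infinite rooted tree $(T,o)$. It steps to the parent of its position with weight $\lambda$ and to each child with weight $1$. One wants to know whether the speed $\lim|X_n|/n$ exists, when it is positive, and what it equals. The usual way to find out is to construct a stationary measure for the tree seen from the walker.

The case $\lambda=1$ is well understood. Lyons, Pemantle and Peres \cite{LPP95} found the stationary measure and the speed for Galton--Watson trees, and Takacs \cite{Takacs} treated periodic trees. Altok \cite{Altok} determined which multi-type Galton--Watson trees, with types given by the labels of a vertex and its parent, have a reversible measure of the same kind. The general setting for such measures is unimodularity. Aldous and Lyons \cite[Section 4]{AL} showed that simple random walk on an ergodic unimodular infinite tree has speed $1-2/\E[\deg o]$. For walks with random conductances, see \cite{GMPV,GH}.

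For $\lambda\ne1$ the transition probabilities depend on the position of the root, so this theory does not apply. The known results use the branching property. On Galton--Watson trees, the existence of the speed and the range where it is positive were obtained in \cite{LPP96} by regeneration. A\"id\'ekon \cite{Aidekon} found the stationary measure and a formula for the speed. At the critical bias, reversible measures were constructed in \cite{PZ} for one type and in \cite{DS} for several types. None of these covers, for instance, the clusters of a general invariant percolation on a regular tree.

We show that unimodularity alone is enough. Let $b(o)$ be the effective conductance from $o$ to infinity when the edges at distance $n$ from $o$ have conductance $\lambda^{-n}$, and let $w(o)=b(o)/(\lambda-1+b(o))$. We prove that the speed exists throughout the transient range and that, when positive, it equals
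\begin{equation}\label{speed}
v(\lambda)=\frac{\E[(\deg o-1-\lambda)\,w(o)]}{\E[(\deg o-1+\lambda)\,w(o)]}.
\end{equation}
We also give the stationary measure and a necessary and sufficient condition for positive speed (see Theorem \ref{tmain} and Example \ref{xknown}). In particular, for $\lambda\ge1$ transience implies positive speed. The formulas of Aldous--Lyons and of A\"id\'ekon, and the ballistic range found in \cite{LPP96}, are special cases.

We then study how the speed depends on the tree and on the bias. For $\lambda>1$ it is continuous under local weak convergence (see Theorem \ref{tlocal}). Lyons, Pemantle and Peres \cite{LPP97} asked whether it decreases in $\lambda$ on Galton--Watson trees without leaves, and showed that it need not do so on periodic trees. After work of Ben Arous, Fribergh and Sidoravicius \cite{BFS} and of A\"id\'ekon, Song, Wang and Xiang \cite{SWX} proved monotonicity for $\lambda\le k/(1+\sqrt{1-1/k})$ when all offspring numbers are at least $k\ge2$. Further results for special offspring laws are in \cite{MK,Sch}. We prove that the range of \cite{SWX} is valid on all unimodular trees and is exactly the right one there (see Theorem \ref{tmono} and Example \ref{xcovers}). Finally, we compute the speed on all the supercritical trees of \cite{Altok} with finite means (see Theorem \ref{tgw}).

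Two ingredients come from the Galton--Watson theory. The path reversal in Lemma \ref{lmax} and the form of the stationary density are A\"id\'ekon's. The weight $K$ below, which makes the escape ray stationary, appears for Galton--Watson trees in the work of Lin \cite{Lin} and Rousselin \cite{Rou}. What replaces independence here is an exact identity for the occupation measure of the loops erased from the walk (Lemma \ref{locc}), together with a maximal inequality that controls the walk inside finite branches (Lemma \ref{lmax}).

\section{Definitions and notations}

Trees are locally finite and, unless we say otherwise, infinite. They may carry marks, which the walk ignores. All functions of trees are Borel and invariant under isomorphisms. We write $d$ for graph distance and $|x|:=d(o,x)$. The \emph{backbone} $B$ is the union of the bi-infinite simple paths, and $R(x):=d(x,B)$. If $T$ has one end, then $B$ is empty and $R=\infty$.

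The \emph{branching number} $\br T\ge1$ is the supremum of those $\lambda$ for which some nonzero flow from $o$ to infinity sends at most $\lambda^{-n}$ through each edge at distance $n$. The walk is transient if $\lambda<\br T$ and recurrent if $\lambda>\br T$ \cite{Lyons90}.

A directed edge $e=(e^-,e^+)$ has reversal $\bar e$. Its \emph{cone} $T_e$ is the component of $e^+$ after the edge is deleted. We write $e\to f$, and call $f$ a \emph{successor} of $e$, if $f^-=e^+$ and $f\ne\bar e$.

A random rooted tree is \emph{unimodular} if it satisfies the mass transport principle
\[
\E\sum_xF(T,o,x)=\E\sum_xF(T,x,o)\qquad\text{for all }F\ge0.
\]
It is \emph{ergodic} if every event that does not depend on the root has probability $0$ or $1$. We always assume $\E[\deg o]<\infty$. Then
\[
\EE[F]:=\E\sum_{e:\,e^-=o}F(T,e)
\]
defines a finite measure on trees with a distinguished directed edge. It is invariant under reversal, and mass can be transported between edges, or between edges and vertices. A property of $\EE$-almost every edge holds a.s.\ for all edges of $T$ at once \cite[Lemma 2.3]{AL}.

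Fix $\lambda>0$, and let
\[
\delta:=\lambda-1,\qquad m(x):=\deg x+\delta>0.
\]
Under $P_e$, the walk starts at $e^+$ and is stopped on hitting $e^-$. From $x$ it steps toward $e^-$ with probability $\lambda/m(x)$ and to each other neighbor with probability $1/m(x)$. Let $\beta(e)$ be the probability that it is never stopped. If $\beta(e)>0$, let $P_e^*$ be $P_e$ conditioned on this event. Put
\[
S(e):=\sum_{e\to f}\beta(f),\qquad b(x):=\sum_{e:\,e^-=x}\beta(e).
\]
The Markov property gives
\begin{equation}\label{rec}
\beta(e)=\frac{S(e)}{\lambda+S(e)},\qquad\text{that is,}\qquad \frac{\beta(e)}{S(e)}=\frac{1-\beta(e)}{\lambda}\quad\text{when } S(e)>0.
\end{equation}
Iterating this recursion $n$ times from the constant $1$ gives the probability $\beta_n(e)$ of reaching distance $n$ from $e^+$ before being stopped. So $\beta_n\downarrow\beta$, and $\beta$ is the largest solution of \eqref{rec} with values in $[0,1]$. Comparison with a ray shows that
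\begin{equation}\label{ray}
\text{for }\lambda<1,\quad \beta(e)\ge1-\lambda\ \text{ if $T_e$ is infinite},\quad\beta(e)=0\ \text{ otherwise}.
\end{equation}

The walk $(X_n)$ on $(T,o)$ starts at $o$, is biased toward $o$, and leaves $o$ along a uniformly chosen edge. It is transient if and only if $\beta\not\equiv0$. In that case, after its last visit to $o$ it crosses some edge $e$ with $\beta(e)>0$ and then has law $P_e^*$.

The \emph{core} is the set of edges with $\beta(e)\beta(\bar e)>0$. Finally, let
\[
D(e):=\lambda-(1-\beta(e))(1-\beta(\bar e)).
\]

\section{Main results}

We begin with the shape of the core of a fixed tree.

\begin{lemma}\label{lcore}
Assume that the walk on $T$ is transient.
\begin{enumerate}
\item[(i)] If $\lambda<1$, then the core is the backbone. If $\lambda\ge1$, then the core has a vertex of degree at least $3$. A nonempty core is a subtree without leaves.
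\item[(ii)] If the core is nonempty, then every path $e_0\to e_1\to\cdots$ on which $\beta>0$ eventually stays in the core. Moreover $\delta+b(x)>0$ for all $x$, and $g(x):=1/(\delta+b(x))$ satisfies
\begin{equation}\label{gid}
\frac{g(e^+)}{1-\beta(e)}=\frac1{D(e)}=\frac{g(e^-)}{1-\beta(\bar e)}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{rec}, $\beta(e)>0$ if and only if $\beta(f)>0$ for some successor $f$. In particular, $\beta(e)>0$ whenever $T_e$ contains a core edge. So the core is connected, and every core edge has a successor in the core. For $\lambda<1$, use \eqref{ray}.

Let $\lambda\ge1$ and $\beta(e)>0$. Follow successors with positive $\beta$, starting from $e$. If there were only one choice at each step, then along the resulting ray
\[
1/\beta(e_i)=1+\lambda/\beta(e_{i+1})\ge1+1/\beta(e_{i+1})\quad\text{for all }i,
\]
which is impossible. So at some step there are two choices, and both are core edges. Starting again from one of them, we find a vertex with three core edges. This proves (i).

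The cones $T_{\bar e_i}$ increase to $T$, so they eventually contain a core edge. This gives the first claim in (ii). Since $(\lambda+S(e))(1-\beta(e))=\lambda$ and $b(e^+)=S(e)+\beta(\bar e)$, we have
\[
(\delta+b(e^+))(1-\beta(e))=D(e)=D(\bar e).
\]
Hence $\delta+b$ has the same sign at all vertices. It is positive at a core vertex, by \eqref{ray} if $\lambda<1$ and trivially otherwise.
\end{proof}

When the core is nonempty, define
\[
w(x):=b(x)g(x),\qquad K(e):=\frac{\lambda\beta(e)\beta(\bar e)}{D(e)}=S(e)\beta(\bar e)g(e^+).
\]
The two expressions for $K$ agree by \eqref{rec} and \eqref{gid}. On the core we have $\delta+\beta(\bar e)\ge0$, so $K\le1$. On a recurrent tree we put $w=0$ and $K=0$.

For $\beta(e)>0$ and $e\to f$, let $q(e,f):=\beta(f)/S(e)$. Let $Q_e$ be the law of the Markov chain $e=e_0\to e_1\to\cdots$ with transition probabilities $q$. We identify the rays from a vertex with the ends of $T$, and define
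\[
H_x:=\sum_{e:\,e^-=x}\beta(e)\,Q_e .
\]
This is a measure of mass $b(x)$ on the ends. By \eqref{rec}, the rays from $x$ that begin with $h_0\to\cdots\to h_n$ have measure
\begin{equation}\label{cyl}
H_x(h_0,\dots,h_n)=\beta(h_n)\prod_{i<n}\frac{1-\beta(h_i)}{\lambda}.
\end{equation}
For a unimodular tree whose core is a.s.\ nonempty, define a measure $\Pi$ on rooted trees with a distinguished end by
\begin{equation}\label{Pi}
\Pi[\varphi]:=\E\Bigl[m(o)g(o)\int\varphi(T,o,\xi)\,dH_o(\xi)\Bigr].
\end{equation}
Its total mass is $\E[m(o)w(o)]$.

\begin{lemma}\label{lstat}
Let $(T,o)$ be unimodular, with a.s.\ nonempty core.
\begin{enumerate}
\item[(i)] The finite measure $K\,d\EE$ is stationary for $q$. The reversal of a stationary path $(e_0,\dots,e_n)$, namely $(\bar e_n,\dots,\bar e_0)$, has the same law as the path.
\item[(ii)] $\Pi$ is stationary for the chain on triples $(T,x,\xi)$ in which $x$ takes a $\lambda$-biased step, with its neighbor in the direction of $\xi$ as parent.
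\end{enumerate}
\end{lemma}

\begin{proof}
For core edges $e\to f$,
\[
K(e)q(e,f)=\beta(\bar e)\beta(f)g(e^+)=K(\bar f)q(\bar f,\bar e).
\]
Summing over $e$ gives $K(\bar f)=K(f)$. Mass transport now gives (i).

Write $\eta_x:=g(x)H_x$. By \eqref{cyl} and \eqref{gid}, on the ends for which $x$ is the parent of $z$ we have $\eta_z=\eta_x(1-\beta(x,z))/\lambda$. Consider the ends for which $x$ has parent $y$, and let $z$ run over the other neighbors of $x$. On these ends $\eta_y=(\lambda+\sum_z\beta(x,z))\eta_x$, so
\[
\lambda\sum_z\eta_z+\eta_y=\Bigl(\sum_z(1-\beta(x,z))+\lambda+\sum_z\beta(x,z)\Bigr)\eta_x=m(x)\eta_x .
\]
The left side is the mass that arrives at $x$ in one step. Mass transport gives (ii).
\end{proof}

We now relate the chain $q$ to the walk. Let $G_e$ be the Green function of $P_e$, and let $x=e^+$. Then $G_e(x,x)=m(x)/(\lambda+S(e))$. Let $\gamma$ be a path from $x$ to $x$ in $T_e$, and let $e\to f$. The $P_e$-probability of following $\gamma$, crossing $f$ and never returning to $x$ is $P_e(\gamma)\beta(f)/m(x)$.

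It follows that the walk under $P_e^*$ consists of loops $\ell_0,\ell_1,\dots$ joined by edges $e=e_0\to e_1\to\cdots$. The edges have law $Q_e$. Given the edges, the loops are independent, and $\ell_i$ is a loop at $e_i^+$ with law
\[
P_{e_i}(\gamma)/G_{e_i}(e_i^+,e_i^+).
\]
Let $N(e,u)$ be the expected number of visits of $\ell_0$ to $u\in T_e$. The first and last positions of the loop are included, so that every time of the walk is counted in exactly one loop.

\begin{lemma}\label{locc}
Let $(T,o)$ be unimodular, with a.s.\ nonempty core. For every $\varphi\ge0$,
\[
\EE\Bigl[K(e)\sum_{u\in T_e}N(e,u)\int\varphi(T,u,\xi)\,dQ_{\bar e}(\xi)\Bigr]=\Pi[\varphi].
\]
\end{lemma}

\begin{proof}
Let $e$ be a core edge, $x=e^+$, $u\in T_e$ and $n=d(u,x)$. Let $h_0\to\cdots\to h_n=\bar e$ be the path from $u$ to $e^-$. The probability that the walk in $T_e$ started at $u$ hits $x$ is
\[
F:=\prod_{i<n}(1-\beta(\bar h_i)).
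\]
Splitting the loop at a visit to $u$ gives $N(e,u)=G_e(x,u)G_e(u,x)/G_e(x,x)=G_e(x,u)F$. The walk in $T_e$ is reversible with respect to the weights $\lambda^{-d(x,u)}m(u)$, so
\[
N(e,u)=\frac{\lambda^{-n}m(u)}{m(x)}\,G_e(x,x)F^2=\frac{\lambda^{-n}m(u)F^2}{\lambda+S(e)}.
\]
Multiplying by $K(e)=S(e)\beta(\bar e)g(x)$, we get
\[
K(e)N(e,u)=\lambda^{-n}m(u)\beta(e)\beta(\bar e)g(x)F^2.
\]
Applying \eqref{gid} along the path gives $g(x)F=g(u)\prod_{i<n}(1-\beta(h_i))$. Hence, by \eqref{cyl},
\begin{equation}\label{key}
K(e)N(e,u)=m(u)g(u)\,H_u(h_0,\dots,h_n)\;\beta(\bar h_n)\prod_{i<n}(1-\beta(\bar h_i)).
\end{equation}
If $e$ is not in the core, then the right side is $0$.

Transport mass from $e$ to $u$. Under $H_u$, a ray that begins with $h_0,\dots,h_n$ continues according to $Q_{h_n}$. So by \eqref{key}, the left side in the lemma equals
\[
\E\Bigl[m(o)g(o)\int\varphi(T,o,\xi)\sum_{n\ge0}\beta(\bar h_n)\prod_{i<n}(1-\beta(\bar h_i))\,dH_o(\xi)\Bigr],
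\]
where $(h_i)$ is the ray from $o$ to $\xi$. The sum telescopes to $1-\prod_{i\ge0}(1-\beta(\bar h_i))$.

For the stationary chain of Lemma \ref{lstat}(i), the numbers $\beta(\bar e_i)$ form a positive stationary sequence, so their sum is a.s.\ infinite. By Lemma \ref{lcore}(ii), the same is true along $H_o$-almost every ray. Thus the infinite product is $0$.
\end{proof}

We say that $\varphi(T,x,\xi)$ has \emph{range $k$} if it depends on $\xi$ only through the first $k$ steps from $x$ toward $\xi$. It may depend on all of $T$. For such $\varphi$, a vertex at distance at least $k$ from $x$ can be used in place of $\xi$.

\begin{proposition}\label{perg}
Let $(T,o)$ be ergodic and unimodular, with nonempty core. Let $\varphi\ge0$ be bounded and have range $k$, where $k=0$ if $T$ has two ends. For $i\ge k$, let $\Phi_i$ be the sum of $\varphi(T,u,e_0^-)$ over the successive positions $u$ of $\ell_i$. Then a.s., for all $e$ with $\beta(e)>0$,
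\[
\frac1j\sum_{i=k}^j\Phi_i\longrightarrow\frac{\Pi[\varphi]}{\EE[K]}\in[0,\infty]\qquad P_e^*\text{-a.s.}
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lcore}(ii), it is enough to consider core edges. Choose $(T,e)$ with law $K\,d\EE/\EE[K]$ and run $P_e^*$. By Lemma \ref{lstat}(i), the shift of the sequence $(e_i,\ell_i)_{i\ge0}$ preserves the measure. Also, given $(T,e_k)$, the path $\bar e_k,\dots,\bar e_0$ is a $q$-chain. So $\Phi_k$ has mean $\Pi[\varphi]/\EE[K]$ by Lemma \ref{locc}. By the ergodic theorem, it remains to show that it has the same mean conditionally on every shift-invariant event $I$ of positive probability.

Let $h(T,e):=P_e^*(I)$. This function is $q$-harmonic, and $h(T,e_n)\to\mathbf 1_I$ by L\'evy's theorem. By stationarity, $h$ takes only the values $0$ and $1$. Therefore $I=\{h(T,e_0)=1\}$ up to a null set, and a.s.\ $h(T,e)=h(T,f)$ for all core edges $e\to f$.

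Suppose that the core has a vertex of degree at least $3$. Then $h$ takes a single value on all core edges into and out of that vertex. Every directed core edge is joined to one of these by a directed path, in one direction or the other. So $h$ is constant on the core. Since $(T,o)$ is ergodic, $I$ is trivial.

Otherwise $\lambda<1$, $T$ has two ends and the core is a line. Now $h$ is constant on each of the two orientations of the line. The number $a\in\{0,1,2\}$ of orientations on which $h=1$ is deterministic by ergodicity. Since $K(e)=K(\bar e)$, the event $I$ has probability $a/2$. We have $\beta=1-\lambda$ along the line, so every $H_x$ gives equal mass to the two ends. Apply Lemma \ref{locc} to $\varphi$ times the indicator that $h=1$ on the orientation leading away from $\xi$. It shows that $\Phi_0\mathbf 1_I$ has mean $(a/2)\Pi[\varphi]/\EE[K]$, as required.
\end{proof}

When $\Pi$ is infinite, or $T$ has one end, we also need to know that the walk cannot attain positive speed inside finite branches. The proof is modeled on the ladder argument for the maximal ergodic inequality, with path reversal in place of stationarity.

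\begin{lemma}\label{lmax}
Let $(T,o)$ be unimodular. Let $A$ be a set of undirected edges defined as a function of $T$, and let $a(x,y)$ be the number of edges of $A$ between $x$ and $y$. For every integer $c\ge1$,
\begin{equation}\label{max}
\EE\bigl[P_e\bigl(c\,a(X_0,X_n)\ge n\text{ for some $n\ge1$ before hitting }e^-\bigr)\bigr]\le c\,\EE[\mathbf 1_A].
\end{equation}
Consequently, a.s., for all $e$ with $\beta(e)>0$, the number of edges between $X_0$ and $X_n$ that are not in the backbone is $o(n)$, $P_e^*$-a.s.
\end{lemma}

\begin{proof}
Call a nearest-neighbor path $(x_0,\dots,x_n)$ with $n\ge1$ a \emph{passage} if $c\,a(x_0,x_n)\ge n$ and $c\,a(x_0,x_i)<i$ for $1\le i<n$. Then $a(x_0,x_n)>a(x_0,x_i)$ for all $i<n$. So $x_n$ is not visited earlier, and the last edge $f=(x_{n-1},x_n)$ is in $A$. We also have
\begin{equation}\label{over}
0\le c\,a(x_0,x_n)-n\le c-1.
\end{equation}
If the passage starts at $e^+$ and stays in $T_e$, then its $P_e$-probability is
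\[
\lambda^{(n-1-d(x_0,x_{n-1}))/2}\prod_{i=0}^{n-1}m(x_i)^{-1}.
\]
This is also the $P_{\bar f}$-probability of the path $(x_{n-1},\dots,x_0,e^-)$.

Let $e$ send to $f$ the $P_e$-probability of all such passages that end with $f$. The total mass sent by $e$ is the probability in \eqref{max}. Only edges $f\in A$ receive mass. Let $(Y_i)$ have law $P_{\bar f}$, and put $Y_{-1}:=f^+$. The mass received by $f$ is at most the expected number of $n$ for which $(Y_{n-1},\dots,Y_0,Y_{-1})$ is a passage.

For such $n$, let $s_n:=c\,a(Y_{n-1},Y_{-1})-n$. If $n<n'$ are two such times, then the definition of a passage gives $c\,a(Y_{n'-1},Y_{n-1})<n'-n$. By the triangle inequality, $s_{n'}<s_n$. By \eqref{over}, there are therefore at most $c$ such times. This proves \eqref{max}.

An edge outside the backbone has exactly one finite cone. Let $A_r$ be the set of edges whose finite cone has height at least $r$. Then $\EE[\mathbf 1_{A_r}]\to0$ by dominated convergence. On a simple path, the edges outside the backbone form an initial segment along which these heights strictly increase and a final segment along which they strictly decrease. So at most $2r$ of them are not in $A_r$.

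Suppose that the walk is never stopped and that the number in the last statement, divided by $n$, has upper limit greater than $1/c$. Then the event in \eqref{max} occurs with $A=A_r$ for every $r$. Hence this has probability $0$.
\end{proof}

\begin{theorem}\label{tmain}
Let $(T,o)$ be an ergodic unimodular random infinite tree with $\E[\deg o]<\infty$, and let $\lambda>0$.
\begin{enumerate}
\item[(i)] The $\lambda$-biased walk is transient if and only if $\lambda<\br T$.
\item[(ii)] If $\lambda<\br T$, then $|X_n|/n$ converges a.s.\ to a constant $v(\lambda)$, and
\[
v(\lambda)>0\quad\iff\quad\E\bigl[\lambda^{-R(o)}\bigr]<\infty.
\]
In particular, $v(\lambda)>0$ for $1\le\lambda<\br T$.
\item[(iii)] If $v(\lambda)>0$, then the stationary measure $\Pi$ of \eqref{Pi} is finite and $v(\lambda)$ is given by \eqref{speed}. Equivalently, with $\bar\beta(e):=\beta(\bar e)$,
\begin{equation}\label{edge}
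v(\lambda)=\frac{\EE[\beta\bar\beta/D]}{\EE[(\beta+\bar\beta-\beta\bar\beta)/D]}.
\end{equation}
Moreover, let $\varphi$ be bounded and have range $k$, where $k=0$ if $T$ has two ends. Then
\[
\frac1n\sum_{t\le n,\ |X_t|\ge k}\varphi(T,X_t,o)\longrightarrow\frac{\Pi[\varphi]}{\Pi[1]}\qquad\text{a.s.}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We must show that transience implies $\lambda<\br T$, and we may assume $\lambda\ge1$. Then the core has a vertex of degree at least $3$. The stationary $q$-chain is ergodic, by the proof of Proposition \ref{perg}. So $n^{-1}\sum_{i<n}\beta(e_i)$ converges to a constant $2\kappa>0$. By \eqref{cyl}, for $H_o$-almost every ray there is $C<\infty$ with
\[
H_o(h_0,\dots,h_n)\le C(\lambda \exp\kappa)^{-n}\quad\text{for all }n.
\]
Restrict $H_o$ to the rays for which a fixed large $C$ works. The resulting nonzero flow shows that $\br T\ge\lambda\exp\kappa>\lambda$.

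(ii) and (iii). Suppose first that the core is empty. Then $\lambda<1$, $T$ has one end and $\lambda^{-R}=\infty$. No edge is in the backbone, so $|X_n|=o(n)$ by Lemma \ref{lmax}.

Now suppose that the core is nonempty, and define
\[
v:=\EE[K]/\Pi[1]=\EE[K]/\E[m(o)w(o)].
\]
We first determine when $\Pi[1]<\infty$. If $\lambda\ge1$, then $w\le1$ and $R<\infty$, so both $\Pi[1]$ and $\E[\lambda^{-R(o)}]$ are finite.

Let $\lambda<1$. On the backbone, $b\ge2(1-\lambda)$ by \eqref{ray}, so $1\le w\le2$. Let $u\notin B$, and let $x$ be its neighbor in the direction of $B$. Then $\beta(x,u)=0$, $b(u)=\beta(u,x)$ and $S(u,x)=b(x)$. So \eqref{gid} and \eqref{rec} give
\[
w(u)=\frac{\beta(u,x)}{1-\beta(u,x)}\,g(x)=\frac{w(x)}{\lambda}.
\]
Thus $\lambda^{-R}\le w\le2\lambda^{-R}$ everywhere. Transport mass from each edge outside $B$ to its endpoint farther from $B$. This gives
\[
\E[\lambda^{-R(o)}\deg o]\le\E[\deg o]+2\E[\lambda^{-R(o)}].
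\]
Since $\lambda\le m\le\deg$, we conclude that $v>0$ if and only if $\E[\lambda^{-R(o)}]<\infty$.

Decompose the walk after its last visit to $o$ into loops, and let $t_j$ be the time at which $\ell_j$ ends. Then $|X_{t_j}|=j+1$. Proposition \ref{perg} with $\varphi=1$ gives $t_j/j\to1/v$.

If $v>0$, then $t_j-t_{j-1}=o(j)$, so $|X_n|/n\to v$. The convergence of the averages in (iii) follows from Proposition \ref{perg}, applied to the positive and negative parts of $\varphi$.

If $v=0$, then $\lambda<1$. Let $V_j$ be the number of visits of $\ell_j$ to $B$. Since $\Pi[\mathbf 1_B]\le2\E[m(o)]<\infty$, Proposition \ref{perg} gives $V_j=o(j)$. For $t_{j-1}<n\le t_j$, the path from $o$ to $X_n$ has at most $j+1+V_j$ edges in the backbone. This is $o(n)$ because $t_j/j\to\infty$. By Lemma \ref{lmax}, it has $o(n)$ other edges. So $|X_n|/n\to0$.

It remains to rewrite $v$. We have $(\deg x-1)b(x)=\sum_{e:\,e^+=x}S(e)$. So \eqref{rec} and \eqref{gid} give
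\[
\E[(\deg o-1)w(o)]=\lambda\,\EE[\beta/D],\qquad \E[w(o)]=\EE[\beta(1-\bar\beta)/D].
\]
Hence the numerator in \eqref{speed} is $\lambda\EE[\beta\bar\beta/D]=\EE[K]$. By invariance under reversal, the denominator is $\lambda\EE[(\beta+\bar\beta-\beta\bar\beta)/D]$. This proves \eqref{speed} and \eqref{edge}.
\end{proof}

The proof shows that a.s.\ the same speed is obtained under $P_e^*$ for every edge $e$ with $\beta(e)>0$.

\begin{example}\label{xknown}
For $\lambda=1$ we have $w=1$, and \eqref{speed} becomes $1-2/\E[\deg o]$.

Next, let $Z$ be a supercritical offspring variable of finite mean. In the associated unimodular tree, the root has $j+1$ neighbors with probability proportional to $\mathbf P(Z=j)/(j+1)$. Their escape probabilities $\beta_0,\dots,\beta_j$ are i.i.d. By symmetry, \eqref{speed} becomes
\[
\E\Bigl[\frac{(Z-\lambda)\beta_0}{\lambda-1+\sum_{i=0}^Z\beta_i}\Bigr]\Big/\E\Bigl[\frac{(Z+\lambda)\beta_0}{\lambda-1+\sum_{i=0}^Z\beta_i}\Bigr],
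\]
which is A\"id\'ekon's formula.

Finally, take any automorphism-invariant percolation on a regular tree, or any invariant random forest in a Cayley graph. The cluster of the root, conditioned to be infinite, is unimodular. Theorem \ref{tmain} applies to its ergodic components. So on every infinite cluster the walk has positive speed for all $\lambda\ge1$ below the branching number of that cluster, whatever the dependence between the edges.
\end{example}

Although $w$ is not a local function of the tree, for $\lambda>1$ the speed is determined by the local statistics of the tree. For $\lambda>1$ and a unimodular law $\mu$, not necessarily ergodic, under which the walk is transient with positive probability, let $V(\mu,\lambda)$ denote the right side of \eqref{speed}.

We use two known results. The first is Lyons's estimate \cite{Lyons92} (see \cite[Theorem 5.24]{LP}). In our notation it says that for $\lambda>1$ and Bernoulli$(1/\lambda)$ bond percolation on any tree,
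\begin{equation}\label{perc}
w(o)\le\mathbf P(\text{the cluster of $o$ is infinite})\le2w(o).
\end{equation}
The second is that a unimodular infinite tree with expected degree $2$ has at most two ends \cite[Theorem 6.2]{AL}.

\begin{theorem}\label{tlocal}
Let $\mu_n$ be ergodic unimodular laws on infinite trees that converge weakly to $\mu$, with $\deg o$ uniformly integrable. Let $\lambda_n\to\lambda>1$, and suppose that the $\lambda$-biased walk is transient with positive $\mu$-probability. Then for large $n$ the $\lambda_n$-biased walk is transient under $\mu_n$, and its speed converges to $V(\mu,\lambda)$.
\end{theorem}

\begin{proof}
Mark the directed edges of the $n$th tree by $\beta$, computed with bias $\lambda_n$. Add a Bernoulli$(1/\lambda_n)$ bond percolation $\omega$. Mark each vertex by the indicator $J$ that its cluster is infinite. The marks lie in compact sets. So every subsequence has a further subsequence that converges to a unimodular marked tree $(T,o,\tilde\beta,\omega,J)$.

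Here $(T,o)$ has law $\mu$, and given $(T,o,\tilde\beta)$, $\omega$ is Bernoulli$(1/\lambda)$ percolation. Also $\tilde\beta$ solves \eqref{rec}, so $\tilde\beta\le\beta$. It is enough to prove that $\tilde\beta=\beta$ a.s. Indeed, both expectations in \eqref{speed} then converge by uniform integrability, and Theorem \ref{tmain} applies. There is nothing to prove on the event that $T$ is recurrent.

We first show that a.s.\ either $\tilde\beta\equiv\beta$ or $\tilde\beta\equiv0$. On the core, let $r:=\tilde\beta/\beta$, and let $\tilde S$ be the sum of $\tilde\beta$ over successors. Then
\[
r(e)=\frac{\tilde S(e)}{S(e)}\cdot\frac{\lambda+S(e)}{\lambda+\tilde S(e)}\ge\frac{\tilde S(e)}{S(e)}=\sum_fq(e,f)r(f).
\]
By Lemma \ref{lstat}(i), the two sides have the same integral with respect to $K\,d\EE$. So equality holds on the whole core. This forces $\tilde S(e)\in\{0,S(e)\}$. Hence $r$ takes only the values $0$ and $1$, and $r(e)=r(f)$ for all core edges $e\to f$. The core has a vertex of degree at least $3$, so $r$ is constant on it, as in the proof of Proposition \ref{perg}. Every other edge with $\beta>0$ points toward the core. The claim extends to these edges by \eqref{rec} and induction on the distance to the core.

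We now exclude $\tilde\beta\equiv0$ on transient trees. Let $C$ be the cluster of $o$. A finite tree $C$ has average degree $2-2/|C|$. So mass transport gives, under each $\mu_n$,
\[
\E\bigl[(\deg_\omega o-2+2/|C|)\,\mathbf 1_{\{J(o)=0\}}\bigr]=0.
\]
The integrand is continuous and uniformly integrable, so the identity holds in the limit. There $J$ is still constant on clusters, and the finite clusters again contribute $0$. Hence
\[
\E\bigl[\deg_\omega o-2;\ J(o)=0,\ |C|=\infty\bigr]=0.
\]
It follows that $C$ has at most two ends a.s.\ on $\{J(o)=0\}$.

By \eqref{perc}, under $\mu_n$ the event $\{J(o)=1,\ w(o)<\varepsilon\}$ has probability at most $2\varepsilon$. So in the limit $J(o)=0$ a.s.\ on $\{\tilde\beta\equiv0\}$. On the other hand, a transient tree contains three disjoint cones with $\beta>0$, by Lemma \ref{lcore}. By the lower bound in \eqref{perc}, each of them percolates with positive probability. So given $(T,o,\tilde\beta)$ with $T$ transient, $C$ has at least three ends with positive probability. Therefore the event that $T$ is transient and $\tilde\beta\equiv0$ is null.
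\end{proof}

In particular, $v$ is continuous on $(1,\br T)$. We turn to monotonicity. The derivative bounds in the next proof follow the method of A\"id\'ekon and of Song, Wang and Xiang \cite{SWX}.

\begin{theorem}\label{tmono}
Let $(T,o)$ be as in Theorem \ref{tmain}, with all degrees at least $k+1$, where $k\ge2$. Then $v$ is strictly decreasing on $(0,\Lambda_k]$, where
\[
\Lambda_k:=\frac{k}{1+\sqrt{1-1/k}}.
\]
\end{theorem}

\begin{proof}
Note that $1<\Lambda_k<k\le\br T$ and $R=0$, so \eqref{speed} applies. Let $\lambda<k$, and let $S_n,b_n,w_n$ be defined from $\beta_n$ in place of $\beta$. Primes denote derivatives in $\lambda$. We claim that
\[
\beta_n\ge1-\lambda/k,\qquad 0\le-\beta_n'/\beta_n\le1/(k-\lambda).
\]
This is true for $\beta_0=1$. If it is true for $n$, then $\lambda+S_n\ge k$, and it follows for $n+1$ from \eqref{rec} and
\[
-\frac{\beta_{n+1}'}{\beta_{n+1}}=\frac{1-\lambda S_n'/S_n}{\lambda+S_n}.
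\]
Consequently $\delta+b_n\ge(k^2-\lambda)/k$, and
\[
0<-\frac{w_n'}{w_n}=\frac{1-\delta b_n'/b_n}{\delta+b_n}\le\frac{k}{k^2-\lambda}\max\Bigl(1,\frac{k-1}{k-\lambda}\Bigr).
\]
The right side is less than $1/\lambda$ for $\lambda<\Lambda_k$. For $\lambda\le1$ this holds because $k+1<k^2$. For $\lambda\ge1$ it is equivalent to $\lambda^2-2k^2\lambda+k^3>0$, and $\Lambda_k$ is the smaller root of this polynomial.

Fix $\lambda_1<\lambda_2\le\Lambda_k$. Integrating and letting $n\to\infty$, we find a constant $\theta>\lambda_1/\lambda_2$ such that $\theta w_{\lambda_1}\le w_{\lambda_2}\le w_{\lambda_1}$. Hence
\[
y(\lambda):=\frac{\E[(\deg o-1)w_\lambda(o)]}{\lambda\,\E[w_\lambda(o)]}
\]
satisfies $y(\lambda_2)<y(\lambda_1)$. Since $v=(y-1)/(y+1)$, the result follows.
\end{proof}

\section{A special case}

In this section we consider the multi-type Galton--Watson trees of \cite{Altok}. Vertices have labels from a finite set. The type of a directed edge is the ordered pair $s$ of the labels of its endpoints, and $\bar s$ is the reversed pair. Let $\nu$ be a strongly connected Galton--Watson measure with such types. Let $\mu$ be a probability measure that is reversible for simple random walk and satisfies $\mu\sim\nu$. This means that, given the labels of the root and its neighbors, the cones of the edges out of the root are independent $\nu$-trees of the corresponding types. Theorem 3.5 of \cite{Altok} says exactly which $\nu$ admit such a $\mu$.

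Let $\pi$ be the $\mu$-law of the type of a uniformly chosen edge out of the root. Assume that the mean matrix of $\nu$ is finite, with Perron eigenvalue $\rho>1$. Then $\br T=\rho$ a.s.\ on nonextinction \cite[Proposition 6.5]{Lyons90}.

\begin{theorem}\label{tgw}
Let $0<\lambda<\rho$. Choose $s$ with law $\pi$. Given $s$, let $\beta$ and $\bar\beta$ be the escape probabilities of independent $\nu$-trees of types $s$ and $\bar s$, and put $D=\lambda-(1-\beta)(1-\bar\beta)$. Then on almost every infinite $\nu$-tree, of any type, the $\lambda$-biased walk has speed
\[
\E\Bigl[\frac{\beta\bar\beta}{D}\Bigr]\Big/\E\Bigl[\frac{\beta+\bar\beta-\beta\bar\beta}{D}\Bigr].
\]
Here both fractions are read as $0$ when $\beta=\bar\beta=0$, and the speed is $0$ when the denominator is infinite.
\end{theorem}

Before the proof, we look at the deterministic case, which shows that Theorem \ref{tmono} cannot be improved.

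\begin{example}\label{xcovers}
The universal cover of a finite connected graph, rooted at a lift of a uniform vertex, is unimodular and ergodic. On it, \eqref{rec} is a finite system of algebraic equations, and \eqref{edge} is a ratio of finite sums.

Take positive rational probabilities $p_j$ on a finite set of integers $j\ge2$. Take large connected $(j+1)$-regular graphs with sizes proportional to $p_j$, and join them in a chain by single edges. As the sizes grow, the covers converge to the law $\mu$ that gives probability $p_j$ to the $(j+1)$-regular tree. On that tree $\beta=(1-\lambda/j)_+$. So by Theorem \ref{tlocal}, for $1<\lambda<\max j$ the speeds on the covers converge to
\[
V(\mu,\lambda)=\frac{\sum_{j>\lambda}p_j(j-\lambda)w_j(\lambda)}{\sum_{j>\lambda}p_j(j+\lambda)w_j(\lambda)},\qquad w_j(\lambda):=\frac{(j+1)(j-\lambda)}{j^2-\lambda}.
\]

First let $p_k=1-1/L$ and $p_{L^2}=1/L$, where $L$ is a large integer. Write $V=(y-1)/(y+1)$. For $1<\lambda<k$, we have $y(\lambda)/L\to1/(\lambda w_k(\lambda))$ as $L\to\infty$. Moreover
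\[
(\log\lambda w_k)'=\frac1\lambda-\frac{k(k-1)}{(k-\lambda)(k^2-\lambda)}<0\qquad\text{for }\Lambda_k<\lambda<k.
\]
Hence, for any $\Lambda_k\le\lambda_1<\lambda_2<k$, there is a finite graph of minimum degree $k+1$ on whose cover $v(\lambda_1)<v(\lambda_2)$.

Next let $p_j$ be proportional to $\varepsilon^j$ for $2\le j\le N$. As $\varepsilon\to0$, we have $V(\mu,\lambda)\to(j-\lambda)/(j+\lambda)$ for $j-1<\lambda<j$. This limit is $1/(3j-1)$ at $\lambda=j-\frac23$ and $1/(6j-1)$ at $\lambda=j-\frac13$. These values go down and up alternately. So there is a finite graph of minimum degree $3$ on whose cover the speed has at least $N-2$ local maxima.
\end{example}

\begin{proof}[Proof of Theorem \ref{tgw}]
Choose $(T,o)$ with law $\mu$, and choose a uniform edge $e$ out of $o$. Given its type $s$, the cone $T_e$ is a $\nu$-tree of type $s$ and is independent of $T_{\bar e}$. By reversibility, $T_{\bar e}$ is then a $\nu$-tree of type $\bar s$. Biasing $\mu$ by $1/\deg o$ gives a unimodular law with finite expected degree \cite[Section 4]{AL}. Its measure $\EE$ is proportional to the law of $(T,e)$. Condition this unimodular law on $T$ being infinite. We show that the result is ergodic.

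For this purpose, use $K$ and $q$ with an auxiliary bias less than $1$, so that the core is the backbone. The backbone is nonempty because $\br T>1$. Let $I$ be an event that does not depend on the root. Approximate $\mathbf 1_I$ in $L^1(K\,d\EE)$ by a function $\psi(T,e)$ of a ball around $e$. By stationarity, the $Q_e$-expectation of $\psi(T,e_n)$ approximates $\mathbf 1_I$ at least as well. For large $n$, this expectation depends only on $T_e$ and the type of $e$.

So on backbone edges $\mathbf 1_I$ is almost everywhere a function of $T_e$ and the type. By reversal, it is also a function of $T_{\bar e}$ and the type. Given the type, $K\,d\EE$ is equivalent to the law of two independent $\nu$-trees conditioned to be infinite. Hence $\mathbf 1_I$ is a function of the type alone. If type $s$ can have a child of type $t$, then with positive probability a backbone edge of type $s$ has a backbone successor of type $t$. Since $\nu$ is strongly connected, $\mathbf 1_I$ is constant.

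Now Theorem \ref{tmain} applies, and \eqref{edge} is the stated formula. Its denominator is infinite exactly when $\Pi[1]=\infty$, and then the speed is $0$. Finally, a $\nu$-tree of type $s$ has the law of a cone of type $s$. After its last visit to the root of an infinite cone, the walk on that cone has law $P_f^*$ for some edge $f$ with $\beta(f)>0$. So it has the same speed.
\end{proof}

Two questions remain. For $\lambda\ge\br T$, Theorem \ref{tmain} gives recurrence, and hence $\liminf|X_n|/n=0$. Is the upper limit also $0$ on every unimodular tree with finite expected degree?

Our proof uses mass transport at each step. Does the biased walk have a speed on every transient random tree whose law is stationary, but not reversible, for simple random walk?

\end{document}
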